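\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Log}{\mathsf{L}}

\title{A Short Proof that Planar Graph Isomorphism is in Log-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta, Limaye, Nimbhorkar, Thierauf and Wagner proved that planar graphs can be
canonized in log-space, and hence that planar graph isomorphism is complete for
log-space. Their proof adapts Lindell's tree canonization algorithm, together
with its space analysis, to two nested component trees.

We give a shorter proof, which uses tree canonization only as a black box and
builds neither component tree. A single separator theorem splits the graph,
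invariantly under isomorphisms, into a hierarchy of logarithmic depth. Each
separator comes with a small set of orderings. Writing out all choices of
orderings gives a labelled tree, and a telescoping product shows that this tree
has polynomial size. Sorting the tree yields a canonical labelling of the graph.
\end{abstract}

\section{Introduction}

The graph isomorphism problem GI asks whether two given graphs differ only in
the names of their vertices. It can be solved in quasipolynomial
time~\cite{Bab16} and is hard for $\mathsf{DET}$~\cite{Tor04}, but its exact
complexity is open. For some classes of graphs the bounds do meet. The basic
example is the class of trees, which Lindell~\cite{Lin92} canonized in
log-space, and whose isomorphism problem is hard for~$\Log$~\cite{JKMT03}.

For planar graphs, Hopcroft and Wong~\cite{HW74} gave a linear time isomorphism
test, and Miller and Reif~\cite{MR91} gave an $\mathsf{AC}^1$ bound. The
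$3$-connected case was placed in $\mathsf{UL}\cap\mathsf{coUL}$ by Thierauf and
Wagner~\cite{TW08}, and then in $\Log$ by Datta, Limaye and
Nimbhorkar~\cite{DLN08}. Datta, Limaye, Nimbhorkar, Thierauf and
Wagner~\cite{DLNTW} finally showed that all planar graphs can be canonized in
log-space. The result has since been extended to graphs without a $K_{3,3}$ or
without a $K_5$ minor~\cite{DNTW09}, and to graphs of bounded
genus~\cite{EK14}.

The proof in~\cite{DLNTW} runs a modified version of Lindell's recursion on the
tree of biconnected components and, inside each of these, on the tree of
triconnected components. It has to track orientations of separating pairs,
choose roots for the inner trees by a case analysis, select reference copies of
articulation points, and account for the space used when the two recursions
interleave. To our knowledge, no substantially different proof has appeared.
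Arvind, Datta, Faris and Khan~\cite{ADFK24} simplified the canonization of
trees, but did not carry their method over to planar graphs.

In this paper we reprove the theorem of~\cite{DLNTW} in full, without any of
these devices. The proof has three steps.
\begin{enumerate}
\item For any set $U$ of vertices, find an invariant separator that halves $U$
  and whose torso is a vertex, an edge, a cycle or a $3$-connected graph. One
  definition covers articulation points and separating pairs together
  (Section~\ref{sec:dec}).
\item Show that Lindell's algorithm, unchanged, canonizes any graph that comes
  with an invariant elimination tree and invariant sets of orderings of its
  bags, provided that each path of the tree offers only polynomially many
  choices of orderings (Section~\ref{sec:scheme}).
\item Build such a tree by applying the first step repeatedly, and count the
  choices (Section~\ref{sec:planar}).
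\end{enumerate}

The difficulty in~\cite{DLNTW} is to fit a recursion into logarithmic space.
Here it becomes a count. In passing from a part $C$ of the graph to a smaller
part $D$, we make one of $O((|C|/|D|)^3)$ choices. The ratios telescope, and the
constant factors multiply to a polynomial because the depth is logarithmic. The
price is a polynomial of high degree, which we do not try to optimize.

Several ingredients come from earlier work. Trading the number of choices
against the size of the subproblems is central to~\cite{Lin92,DLNTW} and to the
canonization of bounded tree-width graphs by Elberfeld and
Schweitzer~\cite{ES17}. From~\cite{DLNTW} we also take the use of separating
pairs joined by three disjoint paths, which goes back to Tutte~\cite{Tut66},
and the idea of exploiting that three fixed vertices leave a $3$-connected
planar graph at most two automorphisms. We order $3$-connected graphs as
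in~\cite{DLN08}. Halving a part and its boundary in turn is a standard way to
reach logarithmic depth; see Elberfeld, Jakoby and Tantau~\cite{EJT10} and, for
planar graphs, Grohe and Kiefer~\cite{GK21}. Graphs have been encoded as
labelled trees for Lindell's algorithm in the case of $k$-trees~\cite{ADKK12},
and elimination trees have been used for isomorphism in~\cite{BD16,DER15}. Our
contribution is the direct definition of the separator and the construction
that makes the encoding polynomial for planar graphs. Apart from textbook
facts, we use only the results stated in Section~\ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite, simple and undirected. Let $G=(V,E)$ and $n=|V|$. A set
$D\subseteq V$ is \emph{connected} if it is nonempty and induces a connected
subgraph. We identify components with their vertex sets. The \emph{neighbours}
of $D$ are the vertices outside $D$ that are adjacent to a vertex of $D$; they
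form the set $N(D)$. Thus a connected set $D$ is a component of $G-N(D)$. A set
$S$ \emph{separates} two vertices if they lie in different components of $G-S$.
A graph is \emph{$3$-connected} if it has at least four vertices and no set of
at most two vertices separates two others.

An \emph{ordering} of a set is a list of its elements without repetition. For a
list $\lambda$ of distinct vertices, $M(\lambda)$ is the adjacency matrix of the
subgraph they induce, with rows and columns in the order $\lambda$. To
\emph{canonize} a class of graphs is to compute, for each $G$ in the class, an
ordering $\pi$ of $V$ such that $M(\pi)$ depends only on the isomorphism type of
$G$. Then $M(\pi)$ is the \emph{canon} of $G$, and two graphs are isomorphic if
and only if their canons are equal. A construction is \emph{invariant} if every
isomorphism between two inputs carries the output for the first to the output
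for the second.

We freely use that log-space functions are closed under composition, and that
sorting and tree traversal are in log-space. Logarithms are to base~$2$.

\begin{theorem}[Lindell \cite{Lin92}]\label{thm:lindell}
There is a log-space computable function from rooted trees to strings that has
the same value on two trees if and only if they are isomorphic.
\end{theorem}

The same holds for trees whose nodes are labelled with binary strings. Indeed,
replace a label $b_1\cdots b_\ell$ by $\ell+1$ new children, which in turn have
$1,\ 2+b_1,\ 4+b_2,\ \dots,\ 2\ell+b_\ell$ leaves as children. The old nodes are
those of height at least two, and their labels can be read off.

\begin{theorem}[Reingold \cite{Rei08}]\label{thm:reingold}
Undirected reachability is in log-space. Moreover, from $1^m$ one can compute in
log-space a sequence $e_1,\dots,e_\ell\in\{0,1,2\}$ with the following property.
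Take a connected $3$-regular graph on $m$ vertices, number the edges at each
vertex by $0,1,2$, and enter any vertex along any edge. In step $j$, having
entered by edge $i$, leave by edge $(i+e_j)\bmod 3$. This walk visits all
vertices.
\end{theorem}

A \emph{dart} is an edge with a direction, and $\bar d$ is the reverse of the
dart $d$. A \emph{rotation scheme} is a permutation $\rho$ of the darts that has
one cycle for each vertex, consisting of the darts leaving it. It is
\emph{planar} if it gives the clockwise orders in an embedding in the sphere.
The faces then correspond to the cycles of $d\mapsto\rho(\bar d)$. The following
combines a theorem of Whitney with the embedding algorithm of Allender and
Mahajan, which runs in log-space by Theorem~\ref{thm:reingold}.

\begin{theorem}[\cite{Whi32,AM04}]\label{thm:whitney}
A $3$-connected planar graph has exactly two planar rotation schemes, $\rho$ and
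$\rho^{-1}$. They can be computed in log-space.
\end{theorem}

Finally, the \emph{Hopf trace formula}~\cite[\S22]{Mun84} says that for a chain
map from a finite-dimensional chain complex over $\mathbb Q$ to itself, the
alternating sum of the traces on the chain groups equals the alternating sum of
the traces on the homology groups.

\section{Decomposition of Connected Planar Graphs}\label{sec:dec}

This section provides the separator from which everything else is built. The
\emph{torso} of a set $X\subseteq V$ is the graph on $X$ in which two vertices
are adjacent if they are adjacent in $G$ or are neighbours of the same component
of $G-X$. Call a graph \emph{basic} if it is a single vertex, a single edge, a
cycle, or a $3$-connected planar graph.

\begin{theorem}\label{thm:dec}
Given a connected planar graph $G$ and a set $U\subseteq V$, one can compute,
invariantly and in log-space, a nonempty set $X=X(U)\subseteq V$ such that
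\begin{enumerate}
\item every component $D$ of $G-X$ has $|N(D)|\le2$ and $|D\cap U|\le|U|/2$, and
\item the torso of $X$ is basic.
\end{enumerate}
\end{theorem}

We obtain $X$ by discarding the lighter sides of all suitable cuts at once.

\begin{definition}
A \emph{joint} is a single vertex, or a pair of vertices that is not separated
by any set of at most two vertices. A \emph{flap} is a connected set $D$ such
that $N(D)$ is a joint. Two different flaps with the same neighbours are
\emph{twins}. The \emph{weight} of a set $D$ is $\omega(D)=n|D\cap U|+|D|$. A
flap is \emph{light} if it has a twin of at least the same weight. Let $X(U)$ be
the set of vertices that lie in no light flap.
\end{definition}

Note that two vertices form a joint if they are adjacent or are joined by three
internally disjoint paths. Twins $D$ and $K$ are different components of
$G-N(D)$. If $\omega(K)\ge\omega(D)$ then $|K\cap U|\ge|D\cap U|$, so a light
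flap contains at most half of $U$.

\begin{lemma}\label{lem:nested}
If two light flaps intersect or are joined by an edge, then one contains the
other.
\end{lemma}

\begin{proof}
Suppose that $D$ and $D'$ are a counterexample. The connected set $D'$ meets
$D\cup N(D)$ and is not contained in $D$, so it contains a vertex $b\in N(D)$.
Likewise $D$ contains a vertex $c\in N(D')$. Let $K$ be a twin of $D$ with
$\omega(K)\ge\omega(D)$.

The set $N(D)$ has at most two vertices and separates $c$ from every vertex of
$K$. Since $N(D')$ is a joint containing $c$, it is disjoint from $K$. Hence the
connected set $K\cup\{b\}$ avoids $N(D')$ and meets $D'$, so it lies in $D'$.
This gives $\omega(D')>\omega(K)\ge\omega(D)$. By symmetry
$\omega(D)>\omega(D')$, a contradiction.
\end{proof}

The next lemma is classical; compare~\cite{Tut66} and~\cite[Section~3]{DLNTW}.

\begin{lemma}\label{lem:basic}
Let $H$ be a connected planar graph in which no joint separates two vertices.
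Then $H$ is basic.
\end{lemma}

\begin{proof}
The graph $H$ has no articulation point. So we may assume that it has at least
four vertices and that $H-\{a,b\}$ is disconnected for some pair $\{a,b\}$. Each
component of $H-\{a,b\}$ is adjacent to both $a$ and $b$. As $\{a,b\}$ is not a
joint, $a$ and $b$ are not adjacent and there are just two components, $D$ and
$D'$.

Consider the blocks of $H-D'$. Each end block contains $a$ or $b$ as a vertex
that lies in no other block, for otherwise $H$ would have an articulation point.
So the blocks form a chain from $a$ to $b$. Suppose that some block $B$ is not a
single edge, and that the chain enters it at $x$ and leaves it at $y$. There are
two internally disjoint $x$--$y$ paths in $B$, and a third one through $D'$.
Thus $\{x,y\}$ is a joint. But it separates the other vertices of $B$ from $D'$,
a contradiction. Hence $H-D'$ is a path from $a$ to $b$. The same holds for
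$H-D$, so $H$ is a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The definition of $X$ is invariant. A flap is specified by its neighbours and
one of its vertices, so $X$ and its torso $H$ can be computed in log-space by
counting and reachability queries.

By Lemma~\ref{lem:nested}, the components of $G-X$ are exactly the maximal light
flaps. This proves the first property. It also shows that $X$ is nonempty, since
$V$ is not a flap. The torso $H$ arises from $G$ by contracting each of these
components into one of its neighbours. So $H$ is connected and planar, and it
remains to check the hypothesis of Lemma~\ref{lem:basic}.

First, every joint of $H$ is a joint of $G$. This is clear for single vertices
and for edges of $H$. Let $\{u,v\}$ be any other joint of $H$, and let
$S\subseteq V\setminus\{u,v\}$ have at most two vertices. There is a $u$--$v$
path in $H$ that avoids $S$. The ends of each of its edges form a joint of $G$,
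so they are connected in $G-S$. Hence so are $u$ and $v$.

Now suppose that a joint $Z$ of $H$ separates $x$ from $y$ in $H$. It also
separates them in $G$, because deleting the vertices outside $X$ from an
$x$--$y$ path in $G$ leaves a path in $H$. Let $Z_0\subseteq Z$ be minimal such
that it separates $x$ from $y$ in $G$. Then $Z_0$ is nonempty, and hence a joint
of $G$. By minimality, the components of $G-Z_0$ that contain $x$ and $y$ both
have neighbourhood $Z_0$. They are twins, so one of them is light. This
contradicts $x,y\in X$.
\end{proof}

\section{Canonization of Graphs with an Elimination Scheme}\label{sec:scheme}

In this section we reduce the canonization of graphs to that of trees.
Planarity plays no role here.

\begin{definition}
An \emph{elimination scheme} for $G$ consists of a rooted tree $T$ and, for each
node $t$, a \emph{bag} $B_t\subseteq V$ and a nonempty set $\Lambda_t$ of
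orderings of $B_t$. Bags may be empty. We require that
\begin{enumerate}
\item every vertex lies in exactly one bag, and
\item the two ends of every edge lie in bags on a common root-to-leaf path.
\end{enumerate}
The \emph{cost} of the scheme is the maximum of $\prod_{t\in P}|\Lambda_t|$ over
all root-to-leaf paths $P$.
\end{definition}

\begin{theorem}\label{thm:scheme}
Suppose that for the graphs of some class an elimination scheme of polynomial
cost can be computed invariantly and in log-space. Then the class can be
canonized in log-space.
\end{theorem}

\begin{proof}
We unfold the scheme into a labelled tree $T^*$. For each path $t_0,\dots,t_d$
of $T$ that starts at the root, and all $\lambda_i\in\Lambda_{t_i}$, the tree
$T^*$ has
\begin{itemize}
\item a \emph{choice node} $(t_d;\lambda_0,\dots,\lambda_{d-1})$ with an empty
  label, whose children are the list nodes $(t_d;\lambda_0,\dots,\lambda_d)$ for
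  all $\lambda_d\in\Lambda_{t_d}$;
\item a \emph{list node} $(t_d;\lambda_0,\dots,\lambda_d)$, labelled with the
  matrix $M(\lambda_0\cdots\lambda_d)$ of the concatenated list, whose children
  are the choice nodes $(t;\lambda_0,\dots,\lambda_d)$ for all children $t$ of
  $t_d$.
\end{itemize}
The root is the choice node for $t_0$. Since the scheme is invariant, isomorphic
graphs give isomorphic labelled trees.

Store a sequence $\lambda_0,\lambda_1,\dots$ as a single number in mixed radix,
with radices $|\Lambda_{t_0}|,|\Lambda_{t_1}|,\dots$. This number is smaller
than the cost, so each node of $T^*$ has a name of $O(\log n)$ bits. By walking
along the path in $T$ we can extract the digits of the number, and so find the
parent and the label of the node. Hence $T^*$ can be computed in log-space.

Sort the children of every node of $T^*$ by the strings that
Theorem~\ref{thm:lindell} assigns to their labelled subtrees, breaking ties
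arbitrarily. Tied subtrees are isomorphic. So, by induction on the height, the
resulting ordered labelled tree is determined up to isomorphism by the
isomorphism type of $G$. Now keep only the first child of every choice node,
deleting the subtrees of the others. For each $t\in T$ exactly one list node
$x_t$ survives. Its sequence ends with an ordering $\lambda_t$ of $B_t$, and the
earlier entries are the orderings $\lambda_s$ for the ancestors $s$ of $t$.
Output the concatenation $\pi$ of the lists $\lambda_t$, taking the nodes $x_t$
in preorder. This is an ordering of $V$, computed in log-space.

It remains to see that the pruned ordered labelled tree determines $M(\pi)$. The
dimensions of the labels give the lengths of the lists $\lambda_t$, and thus
tell which positions of $\pi$ belong to which node. If the nodes of two
positions lie on a common root-to-leaf path, then their entry of $M(\pi)$
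appears in the label of the lower node, at a place determined by these lengths.
All other entries are $0$, by the second condition on schemes.
\end{proof}

\section{Canonization of Planar Graphs}\label{sec:planar}

We now construct an elimination scheme of polynomial cost for a planar graph.
Its bags come from Theorem~\ref{thm:dec}, and its orderings from the following
lemma.

\subsection{Orderings of a Basic Graph}

\begin{lemma}\label{lem:orders}
Let $H$ be a basic graph, and let $A\subseteq V(H)$ satisfy $|A|\ge3$ or
$A=V(H)$. One can compute, invariantly and in log-space, a nonempty set
$\Lambda(H,A)$ of at most $2|A|^3$ orderings of $V(H)$.
\end{lemma}

\begin{proof}
If $H$ has at most two vertices, take all orderings. Otherwise $|A|\ge3$, and we
first compute an invariant set of candidates. For a cycle, these are its
traversals from any vertex in either direction. For a $3$-connected graph we
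follow~\cite{DLN08}. Given one of the two planar rotation schemes $\rho$, join
each dart $d$ to $\bar d$, $\rho(d)$ and $\rho^{-1}(d)$, and number these edges
$0,1,2$ at $d$. This is a connected $3$-regular graph on the darts. Enter any
dart by edge $0$, follow the walk of Theorem~\ref{thm:reingold}, and list the
vertices of $H$ in the order in which they first occur as the tail of a dart.
Doing this for all starting darts and both rotation schemes gives the
candidates.

Let $\Lambda(H,A)$ consist of the candidates $\lambda$ for which $M(\lambda)$,
followed by the positions of $A$ in $\lambda$, is lexicographically least. Any
two of them differ by an automorphism of $H$ that maps $A$ onto itself. A cycle
has at most $2|A|$ such automorphisms. In the $3$-connected case, every
automorphism either preserves $\rho$ or turns it into $\rho^{-1}$, by
Theorem~\ref{thm:whitney}. We show that an automorphism of either kind is
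determined by the images of three given vertices of $A$, which yields the bound
$2|A|^3$.

For this it suffices to show that an automorphism $\varphi\ne\mathrm{id}$ that
preserves $\rho$ fixes at most two vertices. The darts fixed by $\varphi$ are
closed under $\rho$ and reversal, so by connectivity there are none. The map
$\varphi$ permutes the vertices, the darts and the oriented faces. It therefore
acts on the cellular chain complex of the embedding, and it acts as the identity
on the homology of the sphere. If $\tau_i$ is its trace on the $i$-chains, the
Hopf trace formula gives $\tau_0-\tau_1+\tau_2=2$. Here $\tau_0$ counts the
fixed vertices, $\tau_2\ge0$ counts the fixed faces, and $\tau_1\le0$ because no
dart is fixed. Hence $\tau_0\le2$.
\end{proof}

\subsection{The Elimination Scheme}

Let $G$ be a connected planar graph. We define a tree of connected sets, called
\emph{regions}, whose root is $V$. For a region $C$, put
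\[
X_C=\begin{cases}
X(C)&\text{if }|N(C)|\le4,\\
X(N(C))&\text{otherwise.}
\end{cases}
\]
Here Theorem~\ref{thm:dec} is always applied to the whole graph $G$, so $X_C$
need not be contained in $C$. The \emph{children} of $C$ are the components of
the subgraph induced by $C\setminus X_C$.

\begin{lemma}\label{lem:regions}
Every child of a region $C$ has at most two neighbours in $X_C$. Every region
has at most six neighbours, and the tree of regions has depth at most
$3\log n+2$.
\end{lemma}

\begin{proof}
A child $D$ of $C$ lies in a component $D'$ of $G-X_C$. Its neighbours in $X_C$
belong to $N(D')$, so there are at most two. Any other neighbour of $D$ lies in
$D'$ and outside $C$. Hence
\[
|N(D)|\le2+|N(C)\cap D'|.
\]
If $|N(C)|\le4$, then $|N(D)|\le6$ and $|D|\le|C\cap D'|\le|C|/2$. If $|N(C)|$
is $5$ or $6$, then $|N(D)|\le2+\lfloor|N(C)|/2\rfloor=|N(C)|-1$. So the bound
of six neighbours holds by induction, and among any three consecutive steps down
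the tree there is one that at least halves the size.
\end{proof}

We cannot simply use the sets $X_C\cap C$ as bags. Think of a wheel with a large
graph attached at its hub. The wheel has many equally good orderings, and the
unfolded tree should not contain a copy of the large graph for each of them. We
therefore remove up to two vertices of $X_C$ ahead of the others.

Fix a region $C$. For $v\in X_C$, let $w(v)$ be the size of the largest child of
$C$ adjacent to $v$, or $0$ if there is none. Let $\theta$ be the third largest
of the values $w(v)$, counted with multiplicity, and let $\theta=0$ if
$|X_C|\le2$. Put
\[
Y=\{v\in X_C\mid w(v)>\theta\},\qquad A=\{v\in X_C\mid w(v)\ge\theta\}.
\]
Then $|Y|\le2$, and $|A|\ge3$ or $A=X_C$. Let $H$ be the torso of $X_C$. The
region $C$ contributes two nodes to the scheme.
\begin{itemize}
\item The node $C^+$ has the bag $Y\cap C$, with all its orderings. There are at
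  most two.
\item The node $C^-$ is a child of $C^+$. It has the bag
  $(X_C\cap C)\setminus Y$, with the restrictions of the orderings in
  $\Lambda(H,A)$ to this bag.
\end{itemize}
For each child $D$ of $C$, the parent of $D^+$ is $C^+$ if $|D|>\theta$, and
$C^-$ otherwise.

\begin{lemma}\label{lem:valid}
This is an invariant elimination scheme for $G$, with root $V^+$.
\end{lemma}

\begin{proof}
Every step of the definition is invariant. Each vertex lies in exactly one bag,
which belongs to the last region containing it. Consider an edge $uv$, and let
$C$ be the last region containing both ends. As they do not lie in a common
child, one of them, say $u$, is in $X_C$. If $v\in X_C$ too, then both lie in
the bags of $C^+$ and $C^-$. Otherwise $v$ lies in a child $D$, and its bag is
at or below $D^+$. If $|D|\le\theta$, then $D^+$ is below both $C^+$ and $C^-$.
If $|D|>\theta$, then $w(u)\ge|D|>\theta$, so $u$ lies in the bag of $C^+$, the
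parent of $D^+$.
\end{proof}

\subsection{Complexity of the Elimination Scheme}

\begin{lemma}\label{lem:cost}
The scheme has cost $O(n^{21})$ and can be computed in log-space.
\end{lemma}

\begin{proof}
Suppose that $D^+$ is a child of $C^-$, so that $1\le|D|\le\theta$. Every vertex
of $A$ is adjacent to a child of $C$ of size at least $\theta$. There are at
most $|C|/\theta$ such children, and each has at most two neighbours in $X_C$.
Hence $|A|\le2|C|/|D|$, and Lemma~\ref{lem:orders} gives
\[
|\Lambda_{C^-}|\le16\,(|C|/|D|)^3.
\]
Now consider a root-to-leaf path of the scheme, passing through the regions
$V=C_0,C_1,\dots,C_d$. For $i<d$, its one or two nodes belonging to $C_i$
contribute a factor of at most $32\,(|C_i|/|C_{i+1}|)^3$. Those belonging to
$C_d$ contribute at most $4n^3$. As $d\le3\log n+2$, the product is at most
\[
4n^3\prod_{i<d}32\left(\frac{|C_i|}{|C_{i+1}|}\right)^3
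\le4n^6\cdot32^d=O(n^{21}).
\]

For the space bound, name a region $C$ by $N(C)$ and its least vertex. By
Lemma~\ref{lem:regions} this takes $O(\log n)$ bits. From the name we can
recover $C$ in log-space, as a component of $G-N(C)$. By Theorem~\ref{thm:dec}
and Lemma~\ref{lem:orders}, we can then compute $X_C$, the names of the children
of $C$, and the bags, orderings and children of $C^+$ and $C^-$. To list all
regions, take each vertex $v$ in turn, start at $V$, and move to the child
containing $v$ for as long as there is one. Only $v$ and the current name are
kept from one move to the next. Finally remove duplicates from the list.
\end{proof}

\subsection{The Canon of a Planar Graph}

Given any planar graph, construct the scheme for each connected component, and
hang these schemes below a new root with an empty bag. By Lemmas~\ref{lem:valid}
and~\ref{lem:cost}, the result is an invariant elimination scheme of polynomial
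cost, computed in log-space. Theorem~\ref{thm:scheme} now gives the main theorem
of~\cite{DLNTW}.

\begin{theorem}
The class of planar graphs can be canonized in log-space.
\end{theorem}

Comparing canons decides isomorphism, and hardness holds already for
trees~\cite{JKMT03}.

\begin{corollary}
Planar graph isomorphism is complete for $\Log$.
\end{corollary}

\section{Conclusion}

We have canonized planar graphs by writing down one labelled tree of polynomial
size and sorting it with Lindell's algorithm. Planarity was needed only to order
the $3$-connected torsos in Lemma~\ref{lem:orders}. Since torsos are minors of
the input, the proof applies to any minor-closed class whose $3$-connected
members satisfy that lemma. It would be interesting to find equally short proofs
for graphs of bounded genus~\cite{EK14} and of bounded tree-width~\cite{ES17}.

\end{document}
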